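\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable two-brane Randall-Sundrum vacua with a nonminimally coupled
bulk scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farakos and Pasipoularides obtained numerically three classes of static
solutions of the Randall-Sundrum model with a nonminimally coupled bulk scalar
field. They tested stability with the metric held fixed, and proposed a
two-brane scenario at the conformal coupling $\xi_c=3/16$. We determine
analytically all the stable flat two-brane vacua of this model, with full
backreaction and with metric perturbations included, for any increasing
potential which is convex in $\phi^2$. The branes carry only constant tensions.
For $V=\lambda\phi^4$, ghost-free vacua with a massive radion exist if and only
if $\xi<0$, or $\xi>\xi_c$ and $\lambda>2\xi^2k^2(16\xi-3)/(16\xi-1)$. If
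$\xi<0$, or $\xi>\xi_c$ and $\lambda>6\xi^2k^2$, every hierarchy between the
branes is realized by exactly one of them. All other nontrivial ghost-free
solutions have a tachyon. The conformal solution is not ghost-free and admits
no second brane. We replace it by stable vacua in which the scalar field is
exponentially localized on the visible brane, and we find the exact range of
$\xi$ and of the bulk mass in which this happens.
\end{abstract}

\section{Introduction}

In brane world models ordinary matter lives on a hypersurface of a
higher-dimensional space-time. The standard warped examples are those of
Randall and Sundrum \cite{RS}, with a bulk cosmological constant
$\Lambda=-6k^2$ in units where $8\pi G_5=1$. The RS2-model has one brane, of
tension $6k$. The RS1-model has in addition a visible brane of tension $-6k$,
where the warp factor is smaller by a factor $e^{-N}$. Both tensions are finely
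tuned, and $N$ is left undetermined, so that the spectrum contains a massless
radion. The usual remedy is a bulk scalar field with suitable potentials on the
two branes \cite{GW,DFGK}.

Farakos and Pasipoularides \cite{FP} considered a brane of constant tension and
a bulk scalar field with potential $\lambda\phi^4$ and interaction
$-\frac12\xi R\phi^2$. They found three classes of numerical solutions, for
$\xi<0$, $\xi>\xi_c$ and $0<\xi<\xi_c$, each of which needs a second brane if
it is to describe a brane world. For $\xi=\xi_c$ they proposed an RS1-like
scenario in which the scalar field is nonzero near the visible brane and
decays rapidly away from it. This is the profile needed for a gravity-induced
version \cite{FP1} of the Dvali-Shifman localization mechanism \cite{DS}. The
junction conditions on the second brane were not solved exactly, and the
stability test did not include the radion.

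In this work we solve the two-brane problem without these approximations. For
the potential of Ref.~\cite{FP} we find the following.
\begin{itemize}
\item[(a)] For $\xi<0$ there is exactly one stable vacuum for every $N>0$. A
hierarchy of $10^{16}$ requires no exponentially small parameter.
\item[(b)] For $\xi>\xi_c$ stable vacua exist if and only if
$\lambda>2\xi^2k^2(16\xi-3)/(16\xi-1)$. There is exactly one for every $N>0$
if $\lambda>6\xi^2k^2$, while $N$ is bounded if $\lambda<6\xi^2k^2$.
\item[(c)] For $0\le\xi\le\xi_c$ there is no flat two-brane solution with a
nonzero scalar field.
\end{itemize}
These statements follow from a theorem for general convex potentials, given in
Section 3. The last one excludes the conformal scenario. We show in Section 5
that the profile sought in Ref.~\cite{FP} does occur, in a stable vacuum, for
$\xi>1/4$ and a positive bulk mass squared in an explicit range.

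Radius stabilization with a nonminimal coupling has been studied with brane
potentials and without backreaction \cite{GO}, and with bulk and brane
potentials specially chosen to give closed-form solutions \cite{GG,MMSV}.
Ref.~\cite{BDT} constructs single-brane solutions by fitting the potential to
a chosen profile, Ref.~\cite{FKP} treats their tensor modes, and
Ref.~\cite{AV} treats the stability of thick branes. Here the potential is
given in advance, no brane potential is added, and all stable vacua are found.
For the perturbations we use the criterion of Lesgourgues and Sorbo \cite{LS},
which builds on Refs.~\cite{TM,CGK}.

Symmetry breaking by the curvature coupling on a fixed RS1 background was
studied in Refs.~\cite{FT,DLR}. After a change of notation, the mass range of
Section 5 is the one in which Ref.~\cite{DLR} finds a single TeV-scale tachyon
around $\phi=0$. We prove that it also governs the nonlinear, backreacted
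problem, and that the condensate fixes the radion. The idea that a bulk Higgs
field near the Breitenlohner-Freedman bound can generate the hierarchy is due
to Vecchi \cite{Vec} (see also \cite{GBS}), who used brane potentials and
worked at leading order in the backreaction.

\section{Two-brane model with a nonminimally coupled scalar field}

The extra dimension is an orbifold, with brane 1 at $z=0$ and brane 2 at
$z=z_c<\infty$. The action is
\begin{equation}
S=\int d^5x\sqrt{|g|}\left(\tfrac12 fR-\Lambda-\tfrac12(\nabla\phi)^2-V\right)
-\sum_{i=1,2}\sigma_i\int d^4x\sqrt{|g^{(i)}|},\qquad f=1-\xi\phi^2,
\end{equation}
with constant tensions $\sigma_i$. We put $u=\phi^2$ and denote derivatives
with respect to fields by subscripts. The potential is a smooth function of
$u\ge0$ with
\begin{equation}
V(0)=0,\qquad V_u>0\ \ \mbox{for }u>0,\qquad V_{uu}\ge0 .
\label{V}
\end{equation}
The bulk mass is given by $\mu^2=2V_u(0)\ge0$. The main example is
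$V=\frac12\mu^2\phi^2+\lambda\phi^4$, and Ref.~\cite{FP} has $\mu=0$,
$\lambda>0$. We set $k=1$ in the calculations, and define
\begin{equation}
U=\Lambda+V,\qquad c=\tfrac{16}{3}\xi(\xi-\xi_c),\qquad
D=1+cu=f+\tfrac{16}{3}\xi^2u,\qquad G=-6UD .
\end{equation}
The function $U(u)$ has a single zero, which we call $u_0$.

We look for static solutions, smooth on $[0,z_c]$, of the form
\begin{equation}
ds^2=a^2(z)(-dx_0^2+dx_1^2+dx_2^2+dx_3^2)+dz^2,\qquad\phi=\phi(z).
\end{equation}
With $H=a'/a$ the bulk equations are \cite{FP}
\begin{align}
&3fH'+(1-2\xi)\phi'^2-2\xi\phi\phi''+2\xi H\phi\phi'=0,\label{E1}\\
&\phi''+4H\phi'+\xi(8H'+20H^2)\phi=V_\phi,\label{E2}\\
&6fH^2-\tfrac12\phi'^2-8\xi H\phi\phi'+U=0.\label{E3}
\end{align}
Where $D>0$ the first two can be solved for $H'$ and $\phi''$, and they
conserve the left-hand side of the third. In terms of
$p=\phi'+8\xi H\phi$, Eqs.~(\ref{E2}) and (\ref{E3}) read
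\begin{equation}
p'=-4(1-2\xi)Hp+V_\phi-12cH^2\phi,\qquad 6DH^2=\tfrac12p^2-U .
\label{p1}
\end{equation}
Eliminating $H^2$ between them we get
\begin{equation}
p'=-\left(4(1-2\xi)H+\frac{c\phi p}{D}\right)p-\frac{\phi\,G_u}{3D}.
\label{p2}
\end{equation}
The junction conditions, Eqs.~(20) and (21) of Ref.~\cite{FP}, become
\begin{equation}
p=0,\qquad 6DH=\mp\sigma_i,\qquad\mbox{and hence}\qquad\sigma_i^2=G(u_i).
\label{jc}
\end{equation}
Here $u_i$ is the value of $u$ on brane $i$, and upper signs always refer to
brane 1.

We call a solution \emph{ghost-free} if $f>0$ everywhere, since $f$ multiplies
the kinetic term of the graviton. We call it \emph{stable} if in addition all
scalar modes of the coupled metric and scalar field system have
four-dimensional mass $m^2>0$. The tensor modes of a ghost-free solution never
have $m^2<0$ (Appendix A). The RS1 solution $\phi\equiv0$ is not stable in this
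sense, because its radion is massless. We identify solutions which differ by
$\phi\to-\phi$, by a rescaling of $a$, or by exchange of the branes.

\section{Analytical results}

Our main result is the following.

\medskip\noindent\textbf{Theorem 1.} \emph{Stable solutions exist, for some
values of the tensions, if and only if}
\begin{equation}
\mu^2<64\,\xi(\xi-\xi_c)k^2\qquad\mbox{\emph{and, when }}\xi>0,\qquad
G_u(1/\xi)<0 .
\label{C}
\end{equation}
\emph{When these conditions hold:}
\begin{itemize}
\item[(i)] \emph{There is an $N_{\max}\in(0,\infty]$ such that exactly one
stable solution has $a(z_c)/a(0)=e^{-N}$ for each $0<N<N_{\max}$, and there
are no other stable solutions.}
\item[(ii)] \emph{Their tensions satisfy $\sigma_1>-\sigma_2>0$ and
$\sigma_1>6k$. Either tension determines the stable solution, and with it the
other tension.}
\item[(iii)] \emph{$N_{\max}=\infty$ if $\xi<0$, or if $\xi>0$ and
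$U(1/\xi)>0$.}
\end{itemize}
\emph{For all values of the parameters, a ghost-free solution with
$\phi\not\equiv0$ which is not one of these has a tachyon mode.}
\medskip

The argument of $U$ and $G$ is always $u$. The condition $U(1/\xi)>0$ says that
the total potential becomes positive before $f$ vanishes.

We first reduce the problem to a flow in a plane. Where $H<0$ and $\phi>0$ we
set
\begin{equation}
n=\ln\frac{a(0)}{a(z)},\qquad q=\frac{d\ln\phi}{dn},\qquad
P=12f+uq(16\xi-q),\qquad M=-\frac{2U_u}{U}.
\end{equation}
Eq.~(\ref{E3}) becomes $H^2=-2U/P$, while Eqs.~(\ref{E2}) and (\ref{E1})
become
\begin{align*}
&\frac{dq}{dn}+q^2-4q+20\xi+(8\xi-q)\frac{H'}{H^2}=\frac{MP}{2},\\
&(3f+2\xi uq)\frac{H'}{H^2}=2\xi u\frac{dq}{dn}-(1-4\xi)uq^2+2\xi uq .
\end{align*}
Eliminating $H'$ we obtain
\begin{equation}
\frac{du}{dn}=2uq,\qquad \frac{dq}{dn}=Q(u,q),
\label{flow}
\end{equation}
\begin{equation}
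DQ=q(8\xi-q)+\frac{P}{12}\Big[4(1-2\xi)q-20\xi+M(6f+4\xi uq)\Big].
\label{Q}
\end{equation}
As long as $q\ne0$ an orbit is a graph over $u$, with
\begin{equation}
\frac{d(q^2)}{du}=\frac{Q}{u}.
\label{graph}
\end{equation}
The junction condition $p=0$ is the line $q=8\xi$. We will use the special
values
\begin{equation}
Q(u,8\xi)=-\frac{12DG_u}{G},\qquad Q(u,0)=\frac{f(6fM-20\xi)}{D},\qquad
Q(0,q)=\nu^2-(q-2)^2,
\label{special}
\end{equation}
where $\nu^2=4-20\xi+\mu^2/k^2$.

The first inequality in (\ref{C}) is $\mu^2<12c$, and implies $c>0$. Then
\begin{equation}
G_u(0)=3(12c-\mu^2)>0,\qquad G_{uu}=-6(U_{uu}D+2cU_u)<0\quad(u>0).
\label{concave}
\end{equation}
Since $G(0)=36$ and $G(u_0)=0$, the function $G$ has a unique maximum, at a
point $u_m\in(0,u_0)$. Let $u_*=u_0$ for $\xi<0$ and $u_*=\min(u_0,1/\xi)$ for
$\xi>0$. The second inequality in (\ref{C}) ensures that $u_m<u_*$. In the
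strip
\begin{equation}
0<u<u_*,\qquad 0<\frac{q}{8\xi}\le1
\label{strip}
\end{equation}
we have $f>0$, $P\ge12f$ and $U<0$, and $Q$ is smooth.

For $0<s<u_m$ let $q_s(u)$ be the orbit which starts at $(s,8\xi)$, followed
towards increasing $u$. We call $s$ \emph{admissible} if this orbit stays in
the strip until it returns to $q=8\xi$, at a point $u=T(s)<u_*$. In Appendix B
we show that a ghost-free solution with $\phi\not\equiv0$ and no tachyon
requires (\ref{C}) and follows an admissible orbit. We also show there that
each admissible orbit gives a stable solution. It remains to find the
admissible orbits when (\ref{C}) holds.

By Eqs.~(\ref{graph}) and (\ref{special}), along an orbit $v=q^2-64\xi^2$
obeys an equation of the form $dv/du=j(u)v-12DG_u/(uG)$, with $j$ continuous.
After multiplication by a positive integrating factor, $v$ is therefore
strictly decreasing for $u<u_m$ and strictly increasing for $u>u_m$. This has
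three consequences.
\begin{enumerate}
\item The orbit $q_s$ enters the strip, and it can return only at $T(s)>u_m$,
where it crosses $q=8\xi$ transversally. So the admissible set is open and $T$
is continuous on it.
\item The orbit through $(u_m,8\xi)$ lies outside the strip just to the right
of $u_m$. By continuous dependence on the initial point, all $s$ close to $u_m$
are admissible, and $T(s)\to u_m$ as $s\to u_m$.
\item Orbits do not cross. If $s$ is admissible and $s<s'<u_m$, then
$|q_{s'}|>|q_s|$, so $s'$ is admissible and $T(s')<T(s)$.
\end{enumerate}
The admissible set is thus an interval $(s_0,u_m)$ with $0\le s_0<u_m$. The
corresponding hierarchy is
\begin{equation}
N(s)=\int_s^{T(s)}\frac{du}{2u\,|q_s(u)|}.
\label{N}
\end{equation}
When $s$ decreases, both the range of integration and the integrand increase.
Hence $N(s)$ is continuous and strictly decreasing, and it tends to zero as
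$s\to u_m$. This proves (i).

The squares of the two tensions are $G(s)>36$ and $G(T(s))$. Both are strictly
increasing in $s$, so either tension fixes $s$. Eq.~(\ref{E1}) gives
$(4\xi\phi\phi'-6fH)'=2\phi'p$, and with (\ref{jc}) we find
\begin{equation}
\sigma_1+\sigma_2=-2\int_0^{z_c}\phi'p\,dz
=2\int_0^{z_c}H^2u\,q(8\xi-q)\,dz>0 .
\end{equation}
Since $H<0$ implies $\sigma_1>0>\sigma_2$, this proves (ii).

For (iii) we need a bound on $u$. In both cases of (iii) we have $f(u_0)>0$.
In the part $u\ge u_m$ of the strip the coefficient of $M$ in Eq.~(\ref{Q}) is
then bounded below by a positive constant, and the other terms are bounded.
Thus $d(q^2)/du\ge C_1M-C_2$ with positive constants, and integration from
$u_m$ gives
\[
64\xi^2\ge2C_1\ln\frac{U(u_m)}{U(u)}-C_2u_0 .
\]
It follows that, while an orbit $q_s$ is in the strip,
\begin{equation}
u\le u_0-\epsilon,
\label{away}
\end{equation}
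with $\epsilon>0$ independent of $s$. We complete the proof of (iii) in
Sections 3.1 and 3.2.

\subsection{Case (a) ($\xi<0$)}

Here $Q(u,0)>0$, so by Eq.~(\ref{graph}) $q^2$ cannot decrease to zero. In view
of (\ref{away}), every orbit $q_s$ must leave the strip through $q=8\xi$. Hence
$s_0=0$. Since $|q|\le8|\xi|$, Eq.~(\ref{N}) gives
\begin{equation}
N(s)>\frac{1}{16|\xi|}\ln\frac{u_m}{s},
\label{Nlow}
\end{equation}
and $N_{\max}=\infty$.

The scalar field decreases towards the negative tension brane, where $u=s$.
So there is exactly one stable solution for each negative tension with
$36k^2<\sigma_2^2<G(u_m)$, and none for any other. By the concavity of $G$,
the relative detuning $\delta$ defined below is at least $s/u_m$. Therefore
\begin{equation}
\frac{a(z_c)}{a(0)}<\delta^{\,1/(16|\xi|)},\qquad
\delta=\frac{\sigma_2^2-36k^2}{G(u_m)-36k^2}\in(0,1).
\end{equation}
This is a power law of the Goldberger-Wise type \cite{GW}, valid here for
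arbitrary backreaction. For example, take $V=\lambda\phi^4$ with $\xi=-1/200$
and $\lambda=\frac65c^2k^2$. Then $u_m=1/c$ and $G(u_m)=1.6\times36k^2$. The
choice $\sigma_2^2=1.03\times36k^2$ has $\delta=1/20$, and gives
$a(z_c)/a(0)<20^{-25/2}<10^{-16}$.

Note that by (ii) the finely tuned solutions of class (a) in Ref.~\cite{FP},
which have $\sigma_1=6k$, cannot be made stable by any second brane of constant
tension.

\subsection{Case (b) ($\xi>\xi_c$)}

Now the scalar field increases towards the negative tension brane. Let
$U(1/\xi)>0$. If $s_0=0$, Eq.~(\ref{Nlow}) again gives $N_{\max}=\infty$.
Suppose that $s_0>0$ and $N_{\max}<\infty$. By (\ref{away}) all admissible
orbits lie in the compact set $[s_0,u_0-\epsilon]\times[0,8\xi]$, near which
the flow (\ref{flow}) is smooth. By continuous dependence, the orbit which
starts at $(s_0,8\xi)$ stays in this set and is back on $q=8\xi$ at
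$n=N_{\max}$. It cannot touch $q=0$ on the way. At such a point $q$ would have
a minimum, so that $dq/dn=du/dn=0$, and a fixed point is not reached at finite
$n$. Thus $s_0$ would be admissible, which contradicts the openness of the
admissible set. This completes the proof of Theorem 1.

We next show that
\begin{equation}
s_0>0\qquad\mbox{if}\quad\xi\le\tfrac14\quad\mbox{or}\quad\nu^2<0 ,
\label{s0}
\end{equation}
whatever the sign of $U(1/\xi)$. In both cases $Q(0,q)<0$ for $0\le q\le8\xi$.
This is clear for $\nu^2<0$, and for $8\xi\le2$ it follows from
$Q(0,q)\le Q(0,8\xi)=\mu^2-12c$. Hence $d(q^2)/du\le-C/u$ for small $u$, with
$C>0$. As $\int du/u$ diverges at zero, every orbit with small enough $s$
reaches $q=0$.

For $V=\lambda\phi^4$ the conditions (\ref{C}) reduce to
\begin{equation}
\lambda>2\xi^2k^2\,\frac{16\xi-3}{16\xi-1},
\end{equation}
and $U(1/\xi)>0$ means $\lambda>6\xi^2k^2$. The latter threshold cannot be
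lowered. Indeed, for $\lambda<6\xi^2$ the function $Q$ is smooth up to
$u=1/\xi$. Moreover $6fM\le24\xi^2u/(1+\xi u)\le12\xi$, so $Q(u,0)<0$ for
$u<1/\xi$. Near the corner $f=q=0$, Eq.~(\ref{Q}) gives
\[
DQ=-20\xi f-\tfrac{56}{3}\xi q+O(f^2+q^2).
\]
So there is an $\eta>0$ such that $Q<0$ in the part $q\le\eta$ of the strip,
and admissible orbits must stay above $\eta$. For $\mu=0$ one of the two
alternatives in (\ref{s0}) always holds. Eq.~(\ref{N}) then gives
$N_{\max}\le(2\eta)^{-1}\ln(1/\xi s_0)<\infty$.

\subsection{Case (c) ($0<\xi<\xi_c$)}

Here $c<0$ and Theorem 1 allows no stable solution. A stronger statement holds.
From the first of Eqs.~(\ref{p1}) we obtain
\begin{equation}
(a^4\phi p)'=a^4\left(p^2+2uV_u-12cH^2u\right).
\label{nogo}
\end{equation}
The left-hand side integrates to zero, since $p=0$ on both branes. For $c\le0$
the right-hand side is nonnegative, and it is positive wherever $\phi\ne0$.
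Hence $\phi\equiv0$. This argument assumes nothing about the tensions or the
sign of $f$. In particular, no tuning allows a second brane of constant tension
to be placed in the solutions of class (c) of Ref.~\cite{FP}.

\section{Minimal coupling and conformal coupling}

For $\xi=0$ and $\xi=\xi_c$ we have $c=0$, and Eq.~(\ref{nogo}) again forces
$\phi\equiv0$. In the conformal scenario of Ref.~\cite{FP} the second brane is
put where the scalar field is very small. We see that its junction conditions
cannot hold exactly at any finite distance.

This scenario has a second problem, which does not become small at large
distance. If $\sigma_1\ge0$ and $f>0$ everywhere, Eqs.~(\ref{bg}) and
(\ref{bj}) of Appendix A show that $f^{1/3}a$ does not increase away from the
brane. The conformal solutions, like those of class (b), have $f\to1$ and
$a\to\infty$, so they cannot be ghost-free. For the values $\sigma_1=5k$,
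$\lambda=0.01k^2$ used in Ref.~\cite{FP}, Eq.~(\ref{jc}) gives
$\phi(0)^2=\sqrt{550/3}$ and $f(0)\approx-1.54$. The graviton kinetic term has
the wrong sign on the visible brane itself. A test with the metric held fixed
does not detect this.

\section{Scalar field localized on the visible brane}

We now ask which stable vacua have the profile sought in Ref.~\cite{FP}, with a
scalar field concentrated on the brane where the warp factor is small. By
Sections 3 and 4 this needs $\xi>\xi_c$. We normalize $a(z_c)=1$, so that
masses are those measured on the visible brane. We write $A\asymp B$ if $A/B$
stays between two positive constants as $N\to\infty$, at fixed $\xi$, $k$
and $V$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\xi>0$ and $U(1/\xi)>0$. Stable
solutions with arbitrarily small $\phi(0)/\phi(z_c)$ exist if and only if}
\begin{equation}
\xi>\tfrac14,\qquad 20\xi-4\le\mu^2/k^2<64\,\xi(\xi-\xi_c).
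\label{window}
\end{equation}
\emph{In this range every stable solution satisfies}
\begin{equation}
0<\phi(z)\le\phi(z_c)/a^2(z),\qquad\phi(z_c)^2>u_m .
\label{loc}
\end{equation}
\emph{As $N\to\infty$, $|\sigma_2|$ decreases to a limit $\sigma_\infty>0$. The
detuning and the lightest scalar mass $m_r$ behave as}
\begin{equation}
\begin{array}{lll}
|\sigma_2|-\sigma_\infty\asymp k/N,\quad&m_r\asymp k/N\quad&
\mbox{\emph{for }}\nu=0,\\[4pt]
|\sigma_2|-\sigma_\infty\asymp k\,e^{-2\nu N},\quad&
m_r\asymp k\,e^{-\nu N}\quad&\mbox{\emph{for }}\nu>0 .
\end{array}
\label{asym}
\end{equation}

The upper bound in (\ref{window}) is necessary by Theorem 1. The other two
conditions are necessary by (\ref{s0}), since
$\phi(0)^2/\phi(z_c)^2=s/T(s)>\xi s_0$.

Conversely, assume (\ref{window}). Then (\ref{C}) holds, because
$G_u=-6(U_uD+cU)$ is negative where $U>0$. We show that no orbit can fall to
the line $q=2$. Put $\kappa=(5\xi-1)/3>0$, so that $\mu^2\ge12\kappa$.
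Convexity gives $U_u\ge6\kappa$ and $0<-U\le6(1-\kappa u)$ in the strip. Hence
$M\ge2\kappa/(1-\kappa u)\ge2\kappa(1+\kappa u)$, and Eq.~(\ref{Q}) gives
\begin{align}
DQ(u,2)&=4(4\xi-1)+(1+\kappa u)\big[8-36\xi+M(6+2\xi u)\big]\nonumber\\
&\ge4(4\xi-1)+(1+\kappa u)\big[-4(4\xi-1)+(24\xi-4)\kappa u\big]
\ \ge\ 8\xi\kappa u>0 .
\end{align}
The orbits start at $q=8\xi>2$, so they stay above $q=2$. Together with
(\ref{away}) this shows that every $s\in(0,u_m)$ is admissible. Integrating
$d\ln\phi/dn>2$ we obtain (\ref{loc}), and in particular
$\phi(0)/\phi(z_c)<e^{-2N}$. The estimates (\ref{asym}) are proved in
Appendix C.

The range (\ref{window}) has width $(8\xi-2)^2$, so it is nonempty for every
$\xi>1/4$. It does not contain $\mu=0$. The potential has its only minimum at
$\phi=0$, so the symmetry breaking is still entirely induced by gravity. A
simple example is
\begin{equation}
\xi=\tfrac12,\qquad V=3k^2\phi^2+\lambda\phi^4,\qquad\lambda>0 .
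\end{equation}
It has $\nu=0$, which means that the effective mass $\mu^2-20\xi k^2=-4k^2$
saturates the Breitenlohner-Freedman bound. A detuning of order $1/N$ then
gives a four-dimensional Planck scale
$M_P^2=2\int_0^{z_c}fa^2dz\asymp e^{2N}/k$, while $m_r/k$ is suppressed only
by one power of $N$.

\section{Conclusions and discussion}

We have classified the stable flat vacua of two branes of constant tension with
a nonminimally coupled bulk scalar field, for every potential which satisfies
(\ref{V}). They exist exactly under the algebraic conditions (\ref{C}). They
form a single family, labelled uniquely by the hierarchy, and every other
nontrivial ghost-free solution has a tachyon. The curvature coupling is
therefore enough to stabilize the radion, with no brane potential.

The picture differs from that of Ref.~\cite{FP}. The range
$0\le\xi\le\xi_c$, which contains the solutions regarded there as stable, has
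no nontrivial two-brane solution. Stable vacua occur for $\xi<0$, with the
scalar field largest on the hidden brane, and for $\xi>\xi_c$, with the scalar
field largest on the visible brane. In the range (\ref{window}) it is
exponentially localized there.

One of the two RS1 tunings remains. The visible tension can be chosen freely in
an interval, and the hidden tension must then be adjusted so that the
four-dimensional cosmological constant vanishes. Our results concern classical
linear stability. We have not decided whether $N_{\max}$ is finite at the
single value $\lambda=6\xi^2k^2$. Finally, we have obtained the scalar profile
which the Dvali-Shifman mechanism requires, but we have not examined the
confining gauge dynamics on which that mechanism also relies.

\appendix

\section{Appendix: Spectrum of metric and scalar field perturbations}

For $f>0$ the passage to the Einstein frame, $\bar g_{MN}=f^{2/3}g_{MN}$, is a
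smooth invertible change of variables. The proper distance, warp factor,
canonical field, bulk potential and brane potentials in this frame are given by
\[
dy=f^{1/3}dz,\quad b=f^{1/3}a,\quad \frac{d\chi}{d\phi}=\frac{\sqrt D}{f},\quad
\bar V=Uf^{-5/3},\quad\bar\sigma_i=\sigma_if^{-4/3}.
\]
The branes are at $y=0$ and $y=y_c$. With a dot for $d/dy$ and $h=\dot b/b$,
the background satisfies
\begin{equation}
\dot h=-\tfrac13\dot\chi^2,\qquad 6h^2=\tfrac12\dot\chi^2-\bar V,\qquad
\ddot\chi+4h\dot\chi=\bar V_\chi,
\label{bg}
\end{equation}
\begin{equation}
h=\mp\tfrac16\bar\sigma_i,\qquad\dot\chi=\pm\tfrac12\bar\sigma_{i,\chi}
\qquad\mbox{on the branes.}
\label{bj}
\end{equation}

The physical perturbations consist of a tensor tower and a scalar tower
\cite{TM,CGK}. The tensor modes obey $-(b^4\dot\psi)^{\cdot}=m^2b^2\psi$ with
$\dot\psi=0$ on the branes. Thus $m^2\int b^2|\psi|^2=\int b^4|\dot\psi|^2\ge0$,
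and the only massless mode is the graviton.

For the scalar modes one multiplies the four-dimensional part of the metric by
$1+2\Psi$ and $dy^2$ by $1-4\Psi$, and replaces $\chi$ by $\chi+\Delta$. The
branes stay at fixed $y$. With $\Pi=\dot\Delta+2\dot\chi\Psi$, the linearized
equations \cite{TM,CGK,LS} can be written as
\begin{align}
&\dot\Psi+2h\Psi=-\tfrac13\dot\chi\Delta,\label{L1}\\
&\dot\chi\Pi-\ddot\chi\Delta=3m^2\Psi/b^2,\label{L2}\\
&(b^4\Pi)^{\cdot}=b^4\left[\left(\bar V_{\chi\chi}+\tfrac43\dot\chi^2
-m^2/b^2\right)\Delta-2\ddot\chi\Psi\right],\label{L3}
\end{align}
with $\Pi=\pm\frac12\bar\sigma_{i,\chi\chi}\Delta$ on the branes. They are the
two constraints and the scalar field equation. When $\dot\chi\ne0$ on brane $i$
we define there
\begin{equation}
\gamma_i=\tfrac12\bar\sigma_{i,\chi\chi}\mp\ddot\chi/\dot\chi .
\end{equation}

\medskip\noindent\textbf{Criterion.} \emph{Let $\chi$ be nonconstant. If
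$\dot\chi$ has no zero on $[0,y_c]$ and $\gamma_1,\gamma_2>0$, all scalar modes
have $m^2>0$. If $\dot\chi$ has a zero, or if some $\gamma_i<0$, there is a
mode with $m^2<0$.}
\medskip

This is the criterion of Ref.~\cite{LS}, where it is derived for a monotonic
warp factor. We need it without that assumption, so we include a proof.

If $\dot\chi$ has no zero, the equations are equivalent to the following
problem for $Y=b^2\Psi$:
\[
-\left(\frac{\dot Y}{b^2\dot\chi^2}\right)^{\!\cdot}+\frac{2Y}{3b^2}
=\frac{m^2Y}{b^4\dot\chi^2},\qquad
\mp\gamma_i\dot Y=\frac{m^2Y}{b^2}\quad\mbox{on the branes.}
\]
For $\gamma_i>0$ we multiply by $Y^*$ and integrate. This gives
$K[Y]=m^2B[Y]$, where
\begin{equation}
K[Y]=\int\left(\frac{|\dot Y|^2}{b^2\dot\chi^2}+\frac{2|Y|^2}{3b^2}\right)dy,
\qquad
B[Y]=\int\frac{|Y|^2}{b^4\dot\chi^2}\,dy
+\sum_i\left.\frac{|Y|^2}{\gamma_ib^4\dot\chi^2}\right|_i .
\label{KB}
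\end{equation}
Both forms are positive definite. Hence $m^2>0$, and the lowest eigenvalue is
$m_r^2=\min K/B$.

For the second statement put $m^2=-\tau<0$ and use (\ref{L2}) to eliminate
$\Psi$. The definition of $\Pi$ and Eq.~(\ref{L3}) then form a regular linear
system for $(\Delta,\Pi)$, even where $\dot\chi$ or $h$ vanishes.
Eq.~(\ref{L1}) follows from this system by differentiating (\ref{L2}). We
introduce Pr\"ufer angles by
\[
(\Delta,b^4\Pi)=r(\sin\theta,\cos\theta),\qquad
(\dot\chi,b^4\ddot\chi)=r_0(\sin\theta_0,\cos\theta_0).
\]
Here $r_0$ never vanishes, since $\dot\chi=\ddot\chi=0$ at one point would make
$\chi$ constant. Using the derivative of the last equation in (\ref{bg}) we
find
\begin{equation}
\dot\theta_0=\Theta(y,\theta_0),\qquad
\dot\theta=\Theta(y,\theta)-\tau b^2\sin^2\theta
+\frac{2r_0^2}{3\tau b^2}\sin^2(\theta-\theta_0),
\label{pr}
\end{equation}
where $\Theta=b^{-4}\cos^2\theta-b^4(\bar V_{\chi\chi}+\frac43\dot\chi^2)
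\sin^2\theta$. The boundary conditions are $\theta(0)=\alpha$ and
$\theta(y_c)=\beta$ modulo $\pi$. The angles $\alpha,\beta\in(0,\pi)$ are given
by $\cot\alpha=\frac12b^4\bar\sigma_{1,\chi\chi}$ and
$\cot\beta=-\frac12b^4\bar\sigma_{2,\chi\chi}$, and do not depend on $\tau$.

Choose the sign of $r_0$ and the branch of $\theta_0$ so that
$\alpha\le\theta_0(0)<\alpha+\pi$. The angle $\theta_0$ crosses multiples of
$\pi$ only upwards. If $\theta_0(y_c)\le\beta$, it therefore stays in $(0,\pi)$
and $\dot\chi$ has no zero. The inequalities $\theta_0(0)\ge\alpha$ and
$\theta_0(y_c)\le\beta$ then say that $\gamma_1\ge0$ and $\gamma_2\ge0$. Under
our hypothesis we must consequently have $\theta_0(y_c)>\beta$.

Now solve (\ref{pr}) with $\theta(0)=\alpha$, and fix a small $\epsilon>0$. As
$\tau\to\infty$, $\dot\theta\to-\infty$ uniformly for
$\epsilon\le\theta\le\pi-\epsilon$. Thus $\theta(y_c)\le\epsilon<\beta$ for
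large $\tau$. As $\tau\to0$, $\dot\theta-\dot\theta_0\to+\infty$ uniformly for
$-\pi+\epsilon\le\theta-\theta_0\le-\epsilon$. Since $\theta-\theta_0$ starts
in $(-\pi,0]$, we get $\theta(y_c)\ge\theta_0(y_c)-\epsilon>\beta$ for small
$\tau$. By continuity $\theta(y_c)=\beta$ for some $\tau>0$, and this is the
tachyon mode.

It remains to evaluate $\gamma_i$ in our model. Let $\ell=-\frac43\ln f$, so
that $\bar\sigma_i=\sigma_ie^\ell$ and $\ell_\chi=8\xi\phi/(3\sqrt D)$. Direct
substitution gives
\[
J\equiv\dot\chi+3h\ell_\chi=\frac{p}{f^{1/3}\sqrt D}.
\]
On a brane $J=0$, and Eqs.~(\ref{bg}) and (\ref{bj}) give
$\dot J=\ddot\chi+3h\dot\chi(\ell_\chi^2+\ell_{\chi\chi})=\mp\gamma_i\dot\chi$.
By Eqs.~(\ref{p2}) and (\ref{jc}), on the same brane
\begin{equation}
p'=-\frac{\phi G_u}{3D},\qquad\phi'=\pm\frac{4\xi\sigma_i\phi}{3D}.
\label{onb}
\end{equation}
Combining these we obtain
\begin{equation}
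\gamma_i=\mp\frac{f^{2/3}}{D}\,\frac{p'}{\phi'}
=\frac{f^{2/3}}{D}\,\frac{G_u(u_i)}{4\xi\sigma_i}.
\label{gamma}
\end{equation}

\section{Appendix: The solutions without tachyon modes}

Consider a ghost-free solution with $\phi\not\equiv0$ and no tachyon. Note that
$D\ge f>0$. The field cannot be constant. Otherwise Eq.~(\ref{E1}) would give
$H'=0$, the junction condition would give $\xi H=0$, and Eq.~(\ref{E2}) would
give $V_\phi=0$, contrary to (\ref{V}). By the criterion, $\phi'$ has no zero
and $\gamma_1,\gamma_2\ge0$.

From (\ref{onb}) we see that $\xi$, $\sigma_i$ and $u_i$ are nonzero. So
$U=-6DH^2<0$ on both branes. Since $\phi$ is monotonic, $u\le\max(u_1,u_2)$,
and $U<0$ everywhere. By (\ref{bg}), $h$ has no zero. We label the branes so
that $h<0$, and then $\sigma_1>0>\sigma_2$. By (\ref{onb}), $\phi'/\phi$ has
the sign of $\xi$ on both branes. Hence $\phi$ has the same sign on both, and
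we may take $\phi>0$ everywhere. Then $\phi'$ has the sign of $\xi$.

Let $s<t$ be the two brane values of $u$. For either sign of $\xi$,
Eq.~(\ref{gamma}) turns the conditions $\gamma_i\ge0$ into
\[
G_u(s)\ge0\ge G_u(t).
\]
Since $G_u=-6(U_uD+cU)$ with $U_uD>0$ and $U<0$, the first inequality forces
$c>0$. Then $G$ is strictly concave, so $G_u(0)>0$, which is $\mu^2<12c$. For
$\xi>0$ we have $t<1/\xi$, so $G_u(1/\xi)<0$. This proves (\ref{C}), and also
$s\le u_m\le t$.

With a positive integrating factor $E$, Eq.~(\ref{p2}) takes the form
\[
\frac{d}{du}(-\xi Ep)=\frac{\xi E}{6D\phi'}\,G_u .
\]
Thus $-\xi Ep$ is strictly increasing for $u<u_m$ and strictly decreasing for
$u>u_m$. It vanishes at $s$ and at $t$. Therefore $s<u_m<t$, and $\xi p<0$
between the branes. It follows that $-8\xi H\phi=\phi'-p$ has the sign of $\xi$
and is larger in modulus than $\phi'$. So $H<0$, and
$q/(8\xi)=\phi'/(\phi'-p)$ lies in $(0,1)$ between the branes. This shows that
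$s$ is admissible, with $T(s)=t$.

Conversely, assume (\ref{C}) and let $s$ be admissible. We solve
Eqs.~(\ref{E1}) and (\ref{E2}), in the direction of increasing $u$, with the
data $\phi=\sqrt s$, $p=0$ and $H=-\sqrt{-U/6D}$. These data satisfy
(\ref{E3}). The solution follows $q_s$, and along this compact arc
$H^2=-2U/P$ stays between two positive constants. So it reaches $u=T(s)$, where
$p=0$, after a finite proper distance. We put the branes at the two ends, with
the tensions given by (\ref{jc}). The solution has $f>0$ and $\phi'\ne0$
everywhere. Since $s<u_m<T(s)$, Eq.~(\ref{gamma}) gives $\gamma_1,\gamma_2>0$.
By the criterion it is stable.

\section{Appendix: Visible tension and radion mass for large hierarchy}

In this appendix we prove (\ref{asym}). As $s\to0$, $T(s)$ increases to a limit
$T_0$, and $u_m<T_0<u_0$ by (\ref{away}). We set $\sigma_\infty=\sqrt{G(T_0)}$.
The orbits $q_s$ decrease to the orbit $q_\infty$ through $(T_0,8\xi)$, which
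is defined for $0<u\le T_0$. All these orbits lie in the rectangle
$[0,T_0]\times[2,8\xi]$, where $Q$ is smooth. Along each of them
$du/dn\ge4u$, so the integral of $u\,dn$ up to any point is at most $u/4$.

We first show that
\begin{equation}
\zeta\equiv q_\infty-2-\nu=O(u).
\label{zeta}
\end{equation}
By (\ref{special}), $d\zeta/dn=-\zeta(\zeta+2\nu)+O(u)$. Since $q_\infty\ge2$ we
have $\zeta+2\nu\ge|\zeta|$, and so $d|\zeta|/dn\le-\zeta^2+Cu$. The orbit
extends to $n=-\infty$ and $\zeta$ is bounded. Hence $\int\zeta^2dn$ converges,
and $\zeta\to0$ along a sequence $n\to-\infty$. Integrating the inequality from
the points of this sequence gives $|\zeta|\le Cu/4$.

Next let $w=q_s(u)-q_\infty(u)>0$, regarded as a function of $n\in[0,N]$ along
the orbit $q=q_s$. We have $Q/q=4-q-(4-\nu^2)/q+u\,S(u,q)$, with $S$ smooth on
the rectangle. With (\ref{zeta}) this gives
\begin{align}
\frac{dw}{dn}&=q\left[\frac{Q(u,q)}{q}-\frac{Q(u,q_\infty)}{q_\infty}\right]
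=w\left[-q+\frac{4-\nu^2}{q_\infty}+O(u)\right]\nonumber\\
&=-w\,\big[2\nu+w+O(u)\big],
\label{w}
\end{align}
uniformly in $s$. So $\rho=1/w$ obeys the linear equation
$d\rho/dn=(2\nu+O(u))\rho+1$. Its initial value tends to $1/(8\xi-2-\nu)$,
which is finite and positive by (\ref{window}). The $O(u)$ term changes the
solution only by a bounded factor. Therefore, uniformly for $0\le n\le N$,
\begin{equation}
\rho\asymp e^{\nu n}\omega(n),\qquad
\omega(n)=\begin{cases}1+n,&\nu=0,\\ e^{\nu n},&\nu>0.\end{cases}
\end{equation}
At $u=T_0$ we have $dq_\infty/du>0$ and $G_u<0$. Hence
\[
\sigma_2^2-\sigma_\infty^2=G(T(s))-G(T_0)\asymp T_0-T(s)
\asymp8\xi-q_\infty(T(s))=\frac{1}{\rho(N)},
\]
which is the statement about the tension.

For the mass we use the forms (\ref{KB}). Throughout the rectangle $f$, $D$ and
$|H|$ lie between positive constants. Thus $b\asymp e^{N-n}$, $dy/dn\asymp1$
and $\dot\chi^2\asymp u$, and Eq.~(\ref{gamma}) gives $\gamma_i\asymp1$. It
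follows that $K[1]\asymp1$. By (\ref{loc}), the integral
$I=\int b^2\dot\chi^2dy$ is bounded as $N\to\infty$. For any $Y$ the
Cauchy-Schwarz inequality gives
\[
\max|Y|\le\min|Y|+\int|\dot Y|\,dy\le\left(K[1]^{-1/2}+I^{1/2}\right)K[Y]^{1/2}.
\]
Hence $B[Y]\le B[1]\max|Y|^2\le C\,B[1]\,K[Y]$, with $C$ independent of $N$. On
the other hand, the trial function $Y=1$ gives $m_r^2\le K[1]/B[1]$. Together
these give $m_r^2\asymp1/B[1]$.

Finally, Eqs.~(\ref{zeta}) and (\ref{w}) imply
\[
\frac{d}{dn}\ln(ue^{-4n})=2\nu+2w+O(u)=2\frac{d}{dn}\ln(e^{-\nu n}\rho)+O(u).
\]
Since $u(N)\asymp1$, we get
$b^4\dot\chi^2\asymp ue^{4(N-n)}\asymp\omega(n)^2/\omega(N)^2$. The integral
$\int_0^\infty\omega^{-2}dn$ converges, so $B[1]\asymp\omega(N)^2$. Thus
$m_r\asymp1/\omega(N)$, which completes the proof of Theorem 2.

\end{document}
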